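\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title[Super Weil-Petersson volumes with Ramond punctures]{Uniform large genus asymptotics of super Weil-Petersson volumes with Ramond punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the complete large genus expansion of the super Weil-Petersson volumes with $n$ Neveu-Schwarz boundaries and $m$ Ramond punctures. The relative error is uniform in $n$, in $m$ and in the boundary lengths, with no restriction on their growth. For cusps we find the leading term in closed form over the whole range of $n$ and $m$. This extends the expansion of Huang, and the evaluation of its constant by Huang-Liu-Xu, from $m=0$ and fixed $n$ to all types of punctures in arbitrary number.
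\end{abstract}
\maketitle

\section{Introduction}
\subsection{Super Weil-Petersson volumes}
A marked point of a super Riemann surface is of Neveu-Schwarz or of Ramond type, and the number of Ramond points is even. Stanford-Witten \cite{SW} and Norbury \cite{No1} found a recursion for the volumes when all points are Neveu-Schwarz. Norbury \cite{No2} defined the volumes in general. With $n$ Neveu-Schwarz boundaries of lengths $\mathbf L=(L_1,\dots,L_n)$ and $m$ Ramond punctures they are
\[
V_{g,n,m}(\mathbf L)=\int_{\overline{\mathcal M}_{g,n+m}}\Omega_{g,n+m}^{(1^n,0^m)}\exp\Big(2\pi^2\kappa_1+\frac12\sum_{i=1}^nL_i^2\psi_i\Big).
\]
Here $\Omega^{(1^n,0^m)}_{g,n+m}$ is the normalized push-forward of the Euler class of the bundle of odd moduli over the moduli space of spin curves \cite[Section 2.1]{AN}. For $m=0$ it is the class $\Theta_{g,n}$, so $V_{g,n,0}(\mathbf L)=V^\Theta_{g,n}(\mathbf L)$. We write $V_{g,n,m}$ for the value at $\mathbf L=0$. Alexandrov-Norbury \cite{AN} proved that these volumes are governed by the generalized Br\'ezin-Gross-Witten (BGW) tau function. Their spectral curve is studied in \cite{Jo}.

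\subsection{Large genus asymptotics}
Following the method of Mirzakhani-Zograf \cite{MZ}, Huang \cite{Hu} proved that for fixed $n$
\begin{equation}\label{Huang}
V_{g,n,0}\sim C\,\frac{(2g-3+n)!\,\pi^{2g+n}}{2^n\sqrt g}\Big(1+\frac{d_n^1}{g}+\frac{d_n^2}{g^2}+\cdots\Big),
\end{equation}
and that the leading term is valid for $n=o(\sqrt g)$. Huang-Liu-Xu \cite{HLX} showed that $C=\pi^{-9/2}$. They deduced the conjecture of Griguolo-Papalini-Russo-Seminara \cite{GPRS} for fixed $n$ and $\sum L_i=o(\sqrt g)$. Their proof uses the uniform asymptotics of BGW numbers due to Guo-Norbury-Yang-Zagier \cite{GNYZ}. For recent work on the ordinary volumes, see \cite{LX,Wa}.

We know of no large genus theorem for $m>0$. Ramond punctures bring genus zero terms into the recursion. When $m$ grows with $g$, the separating terms of the recursion are therefore no longer negligible, as they are in the works above.

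\subsection{Main results}
Throughout, $g\ge2$, $m$ is even, and
\[
X=2g-2,\qquad \chi=2g-2+n+m .
\]
Let $J_0,J_1,I_0$ be the Bessel functions. Put $z=w/\sin\theta$, $a=z\cos\theta$ and
\begin{gather*}
S(w,\theta)=\int_0^wJ_0\big(2\pi\sqrt{z^2-v^2}\big)\,dv,\qquad
\rho=J_0(2\pi a)-2\pi aJ_1(2\pi a)-\partial_wS,\\
\Phi(w,\theta)=n\log(2w)+m\log(2\theta)-\chi\log(2S).
\end{gather*}

\begin{theorem}\label{closed}
The function $\Phi$ has exactly one critical point with $0<\theta\le\pi/2$ and $0<z\le1/4$. Evaluate all quantities there, and let $\Phi''$ be the Hessian in $(w,\theta)$. The following hold as $g\to\infty$, uniformly in all $n,m\ge0$.

(1). There are bounded continuous functions $d_1,d_2,\dots$ of $(n/X,m/X)$ such that for every $r\ge1$
\[
V_{g,n,m}=\Gamma(\chi)\,e^{\Phi}\sqrt{\frac{\chi\,\rho\,z^4}{2\pi^3\,S\,w^5\det\Phi''}}\;\Big(1+\frac{d_1}{X}+\cdots+\frac{d_{r-1}}{X^{r-1}}+O_r(g^{-r})\Big).
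\]

(2). For fixed $k$ and bounded $L_1,\dots,L_k\ge0$,
\[
\frac{V_{g,n+k,m}(L_1,\dots,L_k,0,\dots,0)}{V_{g,n+k,m}}=\big(1+O(g^{-1})\big)\prod_{i=1}^k\int_0^1I_0\big(L_i\sqrt{z^2-w^2v^2}\big)\,dv .
\]
\end{theorem}

If $n+m=o(g)$, then $(w,\theta)\to(1/4,\pi/2)$, and the integrals in (2) tend to the factors $\sinh(L_i/4)/(L_i/4)$ of \cite{GPRS}. Part (1) also shows how \eqref{Huang} changes beyond the scale $\sqrt g$.

\begin{corollary}\label{gauss}
If $n+m=o(g^{2/3})$, then
\[
V_{g,n,m}\sim\pi^{-9/2}\,\frac{(2g-3+n+m)!\,\pi^{2g+n+2m}}{2^n\sqrt g}\exp\Big(-\frac{n^2}{\pi^2g}-\frac{2m^2}{\pi^3g}\Big).
\]
\end{corollary}

Theorem \ref{closed} comes from an expansion that holds for arbitrary boundary lengths. To state it, let $s,\epsilon_1,\dots,\epsilon_n$ be formal variables, and put
\begin{equation}\label{sigma}
\sigma(y)=J_0(2\pi\sqrt y)-\sum_{i=1}^n\epsilon_iI_0(L_i\sqrt y).
\end{equation}
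Define $a=s+\cdots$ by $a\,\sigma(a^2)=s$, and set
\begin{equation}\label{eta}
\eta(w)=\int_0^w\sigma(a^2+w^2-v^2)\,dv-s\arctan\frac wa,\qquad \eta_0(\zeta)=\zeta-s\arctan\frac\zeta s .
\end{equation}
Both series vanish to order three at $0$. Let $w(\zeta)$ be the odd series with $\eta(w(\zeta))=\eta_0(\zeta)$, and write $w_i=w(\zeta_i)$. Put
\begin{gather*}
h=\frac{\zeta w'}{w}=\sum_Nh_N\zeta^N,\qquad
G(\zeta_1,\zeta_2)=\log\frac{(w_2-w_1)(\zeta_2+\zeta_1)}{(w_2+w_1)(\zeta_2-\zeta_1)}=\sum_{k,l\text{ odd}}G_{kl}\zeta_1^k\zeta_2^l,
\end{gather*}
and $G_k=\sum_lG_{kl}\zeta^{k+l}$. Finally, let $D=(1+s^2\zeta^{-2})\partial_\zeta$ and $\varphi=(\zeta^2+s^2)(\zeta^2+5s^2)/4\zeta^6$. Define polynomials $Q_j$ in $1/\zeta$ by $Q_0=1$ and, for even $j$,
\begin{equation}\label{Q}
Q_{j+1}=-\tfrac12DQ_j,\qquad 4Q_{j+2}'=(D^2Q_j)'+4\varphi Q_j'+2\varphi'Q_j,\qquad Q_{j+2}(\infty)=0 .
\end{equation}

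\begin{theorem}\label{uniform}
There are universal polynomials $\Xi_0=1,\Xi_1,\Xi_2,\dots$ over $\mathbb Q$ in $G_k$, $G_{kl}\zeta^{k+l}$, $\zeta^{-1}$ and $s^2\zeta^{-3}$, with $\Xi_j$ homogeneous of degree $j$ in the last two, that have the following property. Put
\[
U_j=\tfrac14\,[\zeta^0]\,h\,\Xi_j\,Q_{X-j},\qquad V^{(j)}=\partial_s^m\partial_{\epsilon_1}\cdots\partial_{\epsilon_n}U_j\big|_{s=\epsilon=0}.
\]
Then for all $g>r\ge1$, $n,m\ge0$ and $\mathbf L\in\mathbb R_{\ge0}^n$,
\[
\Big|V_{g,n,m}(\mathbf L)-\sum_{j<r}V^{(j)}\Big|\le\frac{C_r}{g^r}V^{(0)},\qquad |V^{(j)}|\le\frac{C_r}{g^j}V^{(0)}\quad(j<r),
\]
where $C_r$ depends only on $r$.
\end{theorem}

\begin{remark}
The $\Xi_j$ can be computed by the algorithm of Section \ref{algo}. We evaluate the terms $V^{(j)}$ asymptotically only in the setting of Theorem \ref{closed}. For long boundaries, or for a growing number of boundaries of positive length, they remain coefficients of the explicit series above.
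\end{remark}

\noindent\textbf{Notations.} Labels $k,l$ are odd and positive. For formal series, $f\preceq f_1$ means that $f_1-f$ has nonnegative coefficients, and $|f|$ is obtained by taking absolute values of the coefficients. The symbols $[\,\cdot\,]_+$ and $[\,\cdot\,]_-$ denote the parts with nonnegative and with negative powers.

\noindent\textbf{Outlines.} In Section 2 we write the volumes as positive combinations of intersection numbers attached to the single curve $\eta_0$. In Section 3 we expand these numbers by coupling two Markov chains. Random walks were used for such recursions in \cite{Ag,EFLW}, and the idea of always removing the smallest label is taken from \cite{GNYZ}. Theorem \ref{uniform} is proved in Section 4. Theorem \ref{closed} and Corollary \ref{gauss} are proved in Section 5. Appendix A contains the analytic facts that we use.

\section{Basic identities and estimates}
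\subsection{Recursion formulae}
Let $p(w)=\sum p_kw^k$, $\partial_k=\partial/\partial p_k$ and $\partial_{-1}=0$. For $j\ge-1$ and an odd Laurent series $f=\sum f_iw^i$, put
\begin{gather*}
\cL_j=\sum_kkp_k\partial_{k+2j}+\frac12\sum_{k+l=2j}\partial_k\partial_l+\frac{\delta_{j,0}}8+\frac{p_1^2}2\delta_{j,-1},\qquad
\cJ[f]=\sum_k(f_k\partial_k+kf_{-k}p_k).
\end{gather*}
Then $[\cL_j,\cJ[f]]=-\cJ[w^{2j+1}f']$, $[\cJ[f],\cJ[f_1]]=\Res f'f_1$ and $[\cL_{-1},\cL_j]=-(2j+2)\cL_{j-1}$.

The generalized BGW tau function $Z^B=\exp\sum_{g\ge0}\hbar^{2g-2}F_g(s,\hbar p)$ is determined by $F_g(s,0)=0$ and the constraints \cite{Al1}
\begin{equation}\label{BGW}
\hbar^{-1}\partial_{2j+1}Z^B=\Big(\cL_j+\frac{s^2}{2\hbar^2}\delta_{j,0}\Big)Z^B,\qquad j\ge0 .
\end{equation}
We encode the times $t_k=\hbar p_k$ by $\xi(z)=z-\sum t_kz^k$, or by the series $\sigma$ with $\xi(z)=\int_0^z\sigma(z^2-v^2)dv$. We use three known results.

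\smallskip
\noindent$\mathbf{(I)}$. $V_{g,n,m}(\mathbf L)=\partial_s^m\partial_{\epsilon_1}\cdots\partial_{\epsilon_n}F_g|_{s=\epsilon=0}$, where $\sigma$ is given by \eqref{sigma}, that is,
\[
\xi(z)=\frac{\sin2\pi z}{2\pi}-\sum_i\epsilon_i\frac{\sinh L_iz}{L_i}.
\]
This is \cite[Theorem 1]{AN} together with the translation of times that inserts $\exp(2\pi^2\kappa_1)$ \cite{No2,AN}. The case $n=0$ follows from the dilaton equation \cite{No2}.

\smallskip
\noindent$\mathbf{(II)}$. The one-point formula \cite{BR} and the case $j=0$ of \eqref{BGW} give
\[
1+\sum_{g,k}\hbar^{2g}\frac{\partial_{t_1}\partial_{t_k}F_g(s,0)}{z^{k+1}}=\sum_{j\ge0}\frac{(2j-1)!!}{(2j)!!\,z^{2j}}\prod_{i=0}^{j-1}\Big(s^2+\big(i+\tfrac12\big)^2\hbar^2\Big).
\]

\noindent$\mathbf{(III)}$. For an odd series $\eta=\eta_3w^3+\cdots$ with $\eta_3$ invertible, let $Z^\eta(p)$ be the Witten-Kontsevich partition function at the times $T_{(k-1)/2}=k!!(p_k-\eta_k/\hbar)+\delta_{k,3}$, with the genus one constant $-\frac1{24}\log(3\eta_3/\hbar)$ omitted. Write $\log Z^\eta(0)=\sum_{g\ge2}\hbar^{2g-2}\cF_g(\eta)$. The Witten-Kontsevich theorem \cite{Ko} says that
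\[
\cL_jZ^\eta=\hbar^{-1}\cJ[w^{2j+1}\eta']Z^\eta,\qquad j\ge-1 .
\]

Until Section 5 we also regard $\pi^2$ as a formal variable. Put $Z^0=Z^{\eta_0}/Z^{\eta_0}(0)$. Since $\eta_0'=w^2/(w^2+s^2)$, we have
\begin{equation}\label{Z0}
\hbar^{-1}\partial_{2j+1}Z^0=(\cL_j+s^2\cL_{j-1})Z^0,\qquad j\ge0 .
\end{equation}
The next proposition is known in other forms \cite{AN,YZ}. We include a proof in our normalization.

\begin{proposition}\label{reduce}
With $\eta$ as in \eqref{eta}, $F_g=\cF_g(\eta)-\cF_g(\eta_0)$ for $g\ge2$. Moreover, for $g\geq1$,
\begin{equation}\label{two}
Q_{2g}=\sum_k\zeta^{-k-1}[\hbar^{2g}]\,\partial_1\partial_k\log Z^0(0).
\end{equation}
\end{proposition}
\begin{proof}
By $\mathbf{(III)}$, $Z^0$ is annihilated by $\sum_i\binom{j+1}is^{2(j+1-i)}\cL_{i-1}-\hbar^{-1}\cJ[w(w^2+s^2)^j]$ for $j\ge0$. Conjugation by $e^{s^2\cL_{-1}/2}$ turns this operator into $\cL_j-\hbar^{-1}\cJ[w^{2j}\sqrt{w^2-s^2}]$. Let $f$ be odd with $1+f'=\sqrt{1-s^2/w^2}$. A further conjugation by $e^{\cJ[f]/\hbar}$ gives
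\[
\cL_j-\hbar^{-1}\partial_{2j+1}-\tfrac12\hbar^{-2}\Res w^{2j+1}\big((1+f')^2-1\big),
\]
which is the constraint \eqref{BGW}. Hence $Z^B=e^{\cJ[f]/\hbar}e^{s^2\cL_{-1}/2}Z^0$. So, up to genus zero terms,
\begin{equation}\label{shift}
\log Z^B(p)=\log Z^0\big([\,p(\sqrt{w^2+s^2})\,]_+\big),
\end{equation}
where the root is expanded at $w=\infty$.

Put $\eta_{[y]}(w)=\int_0^w\sigma(y+w^2-v^2)dv-s\arctan(w/\sqrt y)$. The integral is the polynomial part of $\xi(\sqrt{y+w^2})$. Thus \eqref{shift} says that $F_g=\cF_g(\eta_{[s^2]})-\cF_g(\eta_0)$, where a linear term of the curve is absorbed in $p_1$. Since $\partial_y\eta_{[y]}=\frac12[\eta_{[y]}'/w]_+$, the string equation shows that $\cF_g(\eta_{[y]})$ does not depend on $y$. Take $y=a^2$.

By \eqref{shift}, the right side of \eqref{two} is the coefficient of $\hbar^{2g}$ in $\zeta/z$ times the series $\mathbf{(II)}$, where $z^2=\zeta^2+s^2$. This product $Q$ is the expansion of $2\hbar^{-1}\zeta\,(I_\nu K_\nu)(z/\hbar)$ with $\nu=is/\hbar$ \cite[10.40.6]{DLMF}. After multiplication by $\sqrt\zeta$, both Bessel functions solve $\hbar^2D^2\Psi=(1-\hbar^2\varphi)\Psi$. Hence $\hbar^2D^3Q=4(1-\hbar^2\varphi)DQ-2\hbar^2(D\varphi)Q$, which is \eqref{Q}.
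\end{proof}

\subsection{Positivity}
Call $\xi$ \emph{admissible} if $-\log\xi'\succeq0$. The series in $\mathbf{(I)}$ is admissible, because $-\log\cos2\pi z\succeq0$ and $\cosh(L_iz)/\cos2\pi z\succeq0$. In Sections 2--4 we use only this property. With $z^2=w^2+a^2$, differentiation of \eqref{eta} gives
\begin{equation}\label{M}
\eta'(w)=\frac{w^2}{z^2}M,\qquad M=\sigma(a^2)+2z^2\int_0^1\sigma'\big(a^2v^2+z^2(1-v^2)\big)dv .
\end{equation}

\begin{lemma}\label{Mpos}
Write $-\log M=\sum_{j\ge0}\mu_jz^{2j}$. Then $-\log M\succeq-\log\xi'\succeq0$.
\end{lemma}
\begin{proof}
We have $\eta=\xi(z)-\frac12\int_0^{a^2}\sigma(y)(z^2-y)^{-1/2}dy-s\arccos(a/z)$. Expanding in $s$ at fixed $z$, we get $\frac wzM=d\eta/dz=\xi'-W$, where $W$ has only negative powers of $z$ and vanishes at $s=0$. The square $(1-a^2/z^2)M^2$ has polar part $-s^2z^{-2}$. Hence
\[
W=\Big[\frac{W^2+s^2z^{-2}}{2\xi'}\Big]_-,
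\]
and $W\succeq0$ by iteration. Since $\log(w/z)$ has only negative powers of $z$, we have $-\log M=-\log\xi'-[\log(1-W/\xi')]_+$.
\end{proof}

Part (3) of the next lemma is the usual action of the Virasoro group through Grunsky coefficients, cf. \cite{Al2}. Part (2) is the estimate that makes our results uniform.

\begin{lemma}\label{Grunsky}
(1). $w(\zeta)\succeq0$ and $G_{kl}\succeq0$. Also $h=\exp G(\zeta,\zeta)$, and $(s/a)^Nh_N\succeq0$.

(2). $G_k\,h\preceq\frac2k\,h$ for every $k$.

(3). $\exp\sum_{g\ge2}\hbar^{2g-2}F_g=\exp\big(\frac14\sum G_{kl}\partial_k\partial_l\big)Z^0\big|_{p=0}$.
\end{lemma}
\begin{proof}
By \eqref{M}, $a/s=e^{\mu_0}$. Rescaling $w$ by this factor does not change $\cF_g$, $G$ or $h$. It turns $\eta$ into the member $\tau=1$ of the family
\[
\eta_\tau(w)=\int_0^w\frac{v^2e^{-\tau P(v^2+s^2)}}{v^2+s^2}dv,\qquad P(y)=\sum_{j\ge1}\mu_j(a/s)^{2j}y^j\succeq0 .
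\]
Define $w(\zeta)$, $G$ and $h$ for each $\tau$. Then $\partial_\tau w=\mathsf v(w)$, where
\[
\mathsf v=-\frac{\partial_\tau\eta_\tau}{\eta_\tau'}=w(w^2+s^2)\int_0^1v^2\frac{P(v^2w^2+s^2)}{v^2w^2+s^2}e^{\tau(P(w^2+s^2)-P(v^2w^2+s^2))}dv .
\]
Since $P(0)=0$, we have $\mathsf v=\sum\mathsf v_kw^k\succeq0$. So $w\succeq0$, and
\begin{equation}\label{dG}
\partial_\tau G=2\sum_k\mathsf v_k\sum_{i+j=k-1,\ i\text{ odd}}w_1^iw_2^j\succeq0 .
\end{equation}
The formula for $h$ is the limit $\zeta_2\to\zeta_1$ in the definition of $G$. If the coefficient of $y^j$ in $P$ has weight $2j$, then by scaling every monomial of $h_N$ has weight at least $N$. This proves (1).

For (2), expand $\mathcal E=\zeta_1\zeta_2w_1'w_2'/(w_2^2-w_1^2)$ in $|\zeta_1|<|\zeta_2|$. Differentiating $G$ in $\zeta_1$ gives
\begin{equation}\label{Faber}
(2-kG_k)\,h=2\zeta^k\,[\zeta_1^k]\,\mathcal E(\zeta_1,\zeta).
\end{equation}
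So we must show that $\mathcal E\succeq0$. This holds at $\tau=0$. A direct computation gives
\[
\partial_\tau\mathcal E=\sum_{k\ge3}\mathsf v_k\Big((k-2)w_1^{k-1}+w_2^{k-1}+2\sum_{0<i<k-1,\ i\text{ even}}w_2^{k-1-i}(w_2^i-w_1^i)\Big)\mathcal E .
\]
For even $i$, the series $(w_2^i-w_1^i)\mathcal E$ is $\succeq0$, since the denominator cancels. Hence $\mathcal E\succeq0$, by induction on the power of $\tau$.

For (3), $\mathbf{(III)}$ gives $\partial_\tau Z^{\eta_\tau}=\sum_j\mathsf v_{2j+1}(\cL_j-\frac18\delta_{j,0})Z^{\eta_\tau}$. The constant $\frac18$ is cancelled by the omitted genus one term. By \eqref{dG}, the series $\big(\exp(\frac14\sum G_{kl}\partial_k\partial_l)Z^{\eta_0}\big)(p\circ w)$ solves the same linear equation, which is finite dimensional in each power of $\hbar$. The two solutions agree at $\tau=0$. Now put $\tau=1$, $p=0$ and use Proposition \ref{reduce}.
\end{proof}

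For a multiset $K$ of labels, let $|K|$ be their sum. Define $G_K\succeq0$ by
\begin{equation}\label{GK}
\exp\Big(\sum G_{kl}y_ky_l\Big)=\sum_KG_K\prod_{k\in K}y_k,\qquad\text{so that}\quad h_N=\sum_{|K|=N}G_K .
\end{equation}

\begin{corollary}\label{Poisson}
For real numbers $y_k\ge1$ and $R\ge1$,
\[
\sum_{|K|=N}G_K\prod_{k\in K}y_k\preceq h_N\exp\Big(\sum_{k<N}\frac2k(y_k^2-1)\Big),\qquad \sum_{N_1\le R}h_{N_1}h_{N-N_1}\preceq e^2R\,h_N .
\]
\end{corollary}
\begin{proof}
Since $2y_ky_l\le y_k^2+y_l^2$, the first sum is $\preceq[\zeta^N]\,h\exp\sum_{k<N}(y_k^2-1)G_k$. The second is $\preceq[\zeta^N]\,h\exp\sum_{k\le R}G_k$. Apply Lemma \ref{Grunsky} (2) repeatedly.
\end{proof}

\section{Algorithm for expanding the intersection numbers}\label{algo}
\subsection{A random walk}
In this section $s=1$, and $X$ may have either parity. A multiset $K$ has sum $N$ and $\ell$ elements, of which $q$ are equal to $1$. Put
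\[
E_X(K)=2^{X-\ell}\,[\hbar^X]\,\partial_KZ^0(0).
\]
Let $k$ be the smallest label of $K$, and $K_0=K\setminus k$. Then \eqref{Z0} reads
\begin{equation}\label{rec}
\begin{aligned}
E_X(K)=\sum_{u=1,3}\Big(&\sum_{l\in K_0}l\,E_{X-1}(K_0\setminus l,\,l+k-u)+2\sum_{i+j=k-u}E_{X-1}(K_0,i,j)\\
&+\tfrac18\delta_{k,u}E_{X-1}(K_0)\Big)+\tfrac14\tbinom{q-1}2E_{X-1}(K\setminus\{1,1,1\}).
\end{aligned}
\end{equation}
Terms with a label $-1$ are zero, and the last term occurs only for $q\ge3$. The recursion is linear because we work with $Z^0$ and not with its logarithm. It shows that $E_X(K)=0$ unless
\begin{equation}\label{cone}
X\le N\le3X,\qquad N\equiv X\pmod2 .
\end{equation}
For general $s$, $E_X(K)$ acquires the factor $s^{N-X}$. All sequences below are supported on \eqref{cone}.

We call the first two sums in \eqref{rec} \emph{joins} and \emph{cuts}. They lower $N$ by $u$, and their total weight is $N-u$ if $k\ge u$. This suggests the operator
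\[
(\mathsf W\gamma)_X(N)=\gamma_X(N)-(N-1)\gamma_{X-1}(N-1)-(N-3)\gamma_{X-1}(N-3).
\]
Define $b$ by $b_1(1)=b_1(3)=1$ and $(\mathsf Wb)_X=0$ for $X\ge2$. It is positive on \eqref{cone}, and for fixed $j$
\begin{equation}\label{drop}
b_{X-j}(N-d)=O(X^{-j})\,b_X(N),\qquad j\le d\le3j .
\end{equation}
For $X\ge2$ put $\beta_X(N)=2^{X-2}[\zeta^{-N}]Q_X$.

\begin{lemma}\label{walk}
(1). $C^{-1}b\le\beta\le Cb$ for an absolute constant $C$.

(2). If $X=X_1+X_2$ and $N=N_1+N_2$, then
\[
b_{X_1}(N_1)b_{X_2}(N_2)\le\binom X{X_1}^{-1}\Big(\frac1{N_1}+\frac1{N_2}\Big)b_X(N).
\]
\end{lemma}
\begin{proof}
The operator $-D$ performs one step of the recursion for $b$. By \eqref{Q}, $(\mathsf W\beta)_X=0$ for odd $X$. For even $X$, $\beta_{X+2}$ arises from $\beta_X$ by two steps whose weights are multiplied by factors in $[1,1+CX^{-2}]$. Since $\beta_2$ and $b_2$ have the same support, (1) follows.

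For (2), put $\gamma_X(N)=Nb_X(N)$ and $\gamma_0(N)=\delta_{N,0}$. Then $\gamma_X(N)=N\sum_u\gamma_{X-1}(N-u)$. Writing $N=N_1+N_2$ and using Pascal's rule, we get $\gamma_X(N)\ge\binom X{X_1}\gamma_{X_1}(N_1)\gamma_{X_2}(N_2)$ by induction on $X$.
\end{proof}

For $f_X(K)=E_X(K)/b_X(N)$, write \eqref{rec} as $f_X=\cT f_{X-1}$. We compare $\cT$ with the following Markov kernel $\cP$. First choose $u\in\{1,3\}$ with probability $(N-u)b_{X-1}(N-u)/b_X(N)$. Then choose a join or a cut with probability proportional to its weight. If $k=1$ and $u=3$, the joins have total weight $N-q$. When $q\ge3$, we add in this case the move $K\to K\setminus\{1,1,1\}$ with weight $q-3$.

Put
\[
\cW(K)=2^{\ell/2}\big(\max(q,2)!\big)^{2/5}.
\]
Define $\cW(K,K')$ by the same formula with the larger of the two values of $\ell$ and the larger of the two values of $q$. Let $\|f\|$ be the maximum of $|f(K)-f(K')|/\cW(K,K')$ over pairs with $|K|=|K'|$.

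\begin{lemma}\label{couple}
Let $X$ be large.

(1). $\|\cP f\|\le\frac{2\sqrt2}3\|f\|$.

(2). If $|f|\le\cW$, then $|(\cT-\cP)f|\le CX^{-1/5}\cW$ and $|\cT f|\le C\cW$.

(3). $E_X(K)=O(X^{c}\,\cW(K)\,b_X(N))$ for an absolute constant $c$.
\end{lemma}
\begin{proof}
No move increases $\max(q,2)$. A cut raises $\ell$ by one. Given $u$, it has probability at most $k/N\le1/\ell$. Every other move lowers $\ell$ by $1$ or $3$.

Let $K\ne K'$ have the same sum, and let $\bar\ell\ge2$ be the larger of their lengths. The two lengths have the same parity. Run both chains with the same $u$, and decide the two cuts by one uniform random variable. Then $\bar\ell$ rises by one with probability at most $1/\bar\ell$, and otherwise it falls. For $\bar\ell\ge3$, the mean of $\cW(K,K')$ is multiplied by at most $\frac{\sqrt2}3+\frac2{3\sqrt2}=\frac{2\sqrt2}3$. For $\bar\ell=2$, a fall makes the two states equal, so the factor is at most $\frac{\sqrt2}2$. This proves (1). The same count gives $\cP\cW\le\frac{2\sqrt2}3\cW+C$.

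The kernel $\cT-\cP$ has mass $O(q^2/N)$ on $K\setminus\{1,1,1\}$, where $\cW$ is smaller by a factor $O(q^{-6/5})$. The rest has mass $O(1/X)$ and does not increase $\cW$. Since $q\le N$, this gives (2).

It also gives $\cT1\le1+C\cW/X$ and $\cT\cW\le0.99\,\cW+C$. If $C_1$ is large, then $f_X=1+C_1\cW/X$ satisfies $\cT f_{X-1}\le(1+C/X)f_X$. Each level has finitely many states, so (3) follows by induction.
\end{proof}

\subsection{The expansion}
\begin{proposition}\label{Eexp}
There are polynomials $c_{j,d}(K)$ over $\mathbb Q$ in the multiplicities of the labels, indexed by $j\le d\le3j$ with $d\equiv j\pmod 2$, such that $c_{0,0}=1$ and, for every $r$ and even $X\ge2r$,
\[
E_X(K)=\sum_{j<r}\sum_dc_{j,d}(K)\beta_{X-j}(N-d)+O_r\big(X^{-r}\cW(K)b_X(N)\big).
\]
\end{proposition}
\begin{proof}
\textbf{Step 1: formal solutions.} We use the KdV vertex operator, which is familiar as the one-instanton operator of matrix models:
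\[
\mathcal V=e^{2p(\zeta)}\exp\Big(-2\sum_k\zeta^{-k}\partial_k/k\Big),\qquad [\cL_j,\mathcal V]=\zeta\partial_\zeta(\zeta^{2j}\mathcal V).
\]
Write
\[
2^{-\ell}\zeta^{-N}\partial_K\mathcal VZ^0\big|_{p=0}=\sum_{j,d}\varpi_{j,d}(K)(\hbar/2)^j\zeta^{-d}.
\]
By \eqref{cone} we have $j\le d\le3j$ and $\varpi_{0,0}=1$. By the Leibniz rule, $\varpi_{j,d}$ is a polynomial in the multiplicities of the labels $\le d$. For a sequence $\gamma$ put $(\Pi_K\gamma)_X(N)=\sum_{j,d}\varpi_{j,d}(K)\gamma_{X-j}(N-d)$.

Let $\mathsf CE$ be the left side of \eqref{rec} minus its right side. From \eqref{Z0} we get, for $k=2j+1$,
\[
\tfrac\hbar2\big(\hbar^{-1}\partial_k-\cL_j-\cL_{j-1}\big)\mathcal VZ^0=\zeta^k\mathcal VZ^0-\tfrac\hbar2\,\zeta\partial_\zeta\big((\zeta^{k-1}+\zeta^{k-3})\mathcal VZ^0\big).
\]
Apply $2^{1-\ell}\partial_{K_0}$ at $p=0$, and replace each $(\hbar/2)^i\zeta^{N'}$ by $\gamma_{X-i}(N')$. This gives
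\begin{equation}\label{intertwine}
\mathsf C(\Pi\gamma)(K)=\Pi_{K_0}\mathsf W\gamma .
\end{equation}
From now on we truncate $\Pi$ at a fixed order $j<r'$, where $r'>r+c+2$. If $\gamma=O(X^cb)$, then by \eqref{drop} the identity \eqref{intertwine} holds up to $O(X^{-r-1}\cW b)$. Here we use that every polynomial in $\ell$ is $O(\cW)$.

\textbf{Step 2: approximation.} We claim that for each $\nu\le r$ there is $\gamma=O(X^cb)$ with
\begin{equation}\label{H}
\delta:=E-\Pi\gamma=O(X^{-\nu}\cW b).
\end{equation}
For $\nu=-c$ take $\gamma=0$, by Lemma \ref{couple} (3). Assume \eqref{H}. Let $K_N=\{N\}$ for odd $N$ and $K_N=\{1,N-1\}$ for even $N$. By \eqref{intertwine},
\[
\mathsf C\delta(K)=-\Pi_{K_0}\mathsf W\gamma+O(X^{-\nu-1}\cW b).
\]
At $K=K_N$ the left side is $O(X^{-\nu}b)$. By \eqref{drop}, $\Pi_{K_0}-1$ gains a factor $X^{-1}$. After finitely many substitutions we get
\begin{equation}\label{Wg}
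\mathsf W\gamma=O(X^{-\nu}b).
\end{equation}
Hence $\mathsf C\delta=-\mathsf W\gamma+O(X^{-\nu-1}\cW b)$ for all $K$. The term $\mathsf W\gamma$ depends only on $(X,N)$, so it does not contribute to the seminorm. Lemma \ref{couple} now gives, for $f=\delta/b$,
\[
\|f_X\|\le\tfrac{2\sqrt2}3\|f_{X-1}\|+O(X^{-\nu-1/5}).
\]
Therefore $\delta_X(K)-\delta_X(K_N)=O(X^{-\nu-1/5}\cW b)$. Replacing $\gamma_X(N)$ by $\gamma_X(N)+\delta_X(K_N)$, we obtain \eqref{H} with $\nu+\frac15$. So \eqref{H} and \eqref{Wg} hold with $\nu=r$.

\textbf{Step 3: normalization.} Since $\partial_1\log Z^0(0)=\hbar/8$, formula \eqref{two} gives, for even $X$,
\[
\beta_X(N)=E_X(1,N-1)-\tfrac18E_{X-1}(N-1).
\]
By \eqref{H}, $\beta=\Pi^{\rm ev}\gamma+O(X^{-r}b)$ for even $X$. Here $\Pi^{\rm ev}$ is a combination of the shifts $(j,d)$ with constant coefficients and leading term $1$. For odd $X$ we use $(\mathsf W\beta)_X=0$, write $N-u=(N-d-u)+d$, and apply \eqref{Wg}. This gives $\beta=\Pi^{\rm odd}\gamma+O(X^{-r}b)$, with $\Pi^{\rm odd}$ of the same kind. Solve these two relations for $\gamma$ by successive substitution, and insert the result in \eqref{H}. The coefficients obtained do not depend on $r$. By Lemma \ref{walk} (1) and \eqref{drop}, the terms with $j\ge r$ go into the error.
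\end{proof}

\begin{remark}
If $q_3$ is the multiplicity of the label $3$, the algorithm gives
\[
c_{1,1}=\frac q8,\qquad c_{1,3}=2q-2+\frac{q_3}8-\binom q2+\frac14\binom q3 .
\]
\end{remark}

\section{Proof of Theorem \ref{uniform}}
We prove that for every admissible $\xi$
\begin{equation}\label{coefwise}
\Big|F_g-\sum_{j<r}U_j\Big|\preceq C_rX^{-r}U_0,\qquad |U_j|\preceq C_rX^{-j}U_0 .
\end{equation}
By $\mathbf{(I)}$, this implies the theorem.

Write $\exp\sum_{g\ge2}\hbar^{2g-2}F_g=\sum\hbar^X\cZ_X$. By Lemma \ref{Grunsky} (3),
\[
\cZ_X=2^{-X}\sum_KG_KE_X(K)s^{N-X}.
\]
Put $\mathsf B_X=2^{-X}\sum_Nh_Nb_X(N)s^{N-X}$. By Lemma \ref{walk} (1), $U_0$ and $\mathsf B_X$ are comparable coefficient by coefficient. We insert Proposition \ref{Eexp} into $\cZ_X$.

\smallskip
\noindent$\bullet$ \textbf{The main terms.} Differentiate \eqref{GK} with respect to the $y_k$ at $y_k=\zeta^k$. It follows that $\sum_KG_Kc_{j,d}(K)\zeta^N$ is $h$ times a polynomial in the $G_k$ and $G_{kl}\zeta^{k+l}$. So the terms of order $j$ add up to $\frac14[\zeta^0]h\,\Xi\,Q_{X-j}$, where $\Xi$ has the form required of $\Xi_j$. Since $G_{kl}\zeta^{k+l}h\preceq G_kh\preceq2h$, estimate \eqref{drop} bounds any expression of this form by $CX^{-j}\mathsf B_X$.

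\smallskip
\noindent$\bullet$ \textbf{The error.} Apply Corollary \ref{Poisson} with $y_1^2=q+2$ and $y_k^2=2$ for $k\ge3$. The multisets with sum $N$ and exactly $q$ ones then satisfy
\[
\sum G_K2^{\ell/2}\preceq C^{q+1}(q+2)^{-q/2}Nh_N .
\]
As $\frac25<\frac12$, summation over $q$ gives $\sum_{|K|=N}G_K\cW(K)\preceq CNh_N$. We thus lose one power of $X$, which we recover by using Proposition \ref{Eexp} with $r+1$. So $\cZ_X$ has an expansion of the form \eqref{coefwise}. In particular $|\cZ_X|\preceq C\mathsf B_X$.

\smallskip
\noindent$\bullet$ \textbf{The logarithm.} Let $X=X_1+X_2$ with $X_1\le X_2$. Lemma \ref{walk} (2) and Corollary \ref{Poisson} with $R=3X_1$ give
\[
\mathsf B_{X_1}\mathsf B_{X_2}\preceq6e^2\binom X{X_1}^{-1}\mathsf B_X .
\]
Hence $|\cZ_{X_1}\cdots\cZ_{X_i}|\preceq C^i\,\frac{X_1!\cdots X_i!}{X!}\,\mathsf B_X$ whenever $X_1+\dots+X_i=X$. Expand $F_g=[\hbar^X]\log\cZ$. By Fact 4, the products in which all $X_i\le X-r$ contribute $O(X^{-r})\mathsf B_X$. The other products add up to $\sum_{j<r}(\cZ^{-1})_j\cZ_{X-j}$. Each $(\cZ^{-1})_j$ is a polynomial in $G_{kl}\zeta^{k+l}$, $\zeta^{-1}$ and $s^2\zeta^{-3}$, homogeneous of degree $j$ in the last two. So it can be absorbed in the polynomials $\Xi$. This defines the $\Xi_j$ and proves \eqref{coefwise}. \qed

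\section{Asymptotics for $n(g)$ and $m(g)$}
Now $\sigma(y)=J_0(2\pi\sqrt y)-t$, so that $V_{g,n,m}=\partial_t^n\partial_s^mF_g(0,0)$. Fix $r$ and put $U=\sum_{j<r}U_j$. By \eqref{coefwise} it is enough to expand the Taylor coefficients of $U$, and we have $|U|\preceq CU_0$. We first study $U$ as a function. Then we extract its coefficients in $s$, and after that in $t$. A \emph{symbol} is a sequence of holomorphic functions on a fixed complex neighbourhood of a point that has a uniform asymptotic expansion in powers of $1/X$.

\subsection{The spectral curve}
Let $x=1-t$. Rescale $z,w,a$ by $x^{1/2}$ and $\zeta,s$ by $x^{3/2}$. Then $U$ becomes $x^{-3X/2}$ times the series $U$ attached to
\[
\sigma_x(y)=1-x^{-1}\big(1-J_0(2\pi\sqrt{xy})\big).
\]
This function is entire in $x$. Until Step 1 in Section \ref{extract} is complete we use these variables, with $x\in[0,1]$. The series $\xi/x$ is admissible, since
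\begin{equation}\label{adm}
\xi'/x=\cos2\pi z\,\Big(1-\frac t{1-t}(\sec2\pi z-1)\Big).
\end{equation}
So Lemmas \ref{Mpos} and \ref{Grunsky} apply to $\sigma_x$, at $x=0$ by continuity.

For $0\le xy\le\frac1{16}$ we have $\sigma_x'\le-\pi^2+\pi^4/32$ and $0\le\sigma_x''\le x\pi^4/2$. As $\pi^2<16$, this gives
\begin{equation}\label{mono}
\partial M/\partial(z^2)<0\quad\text{and}\quad s''(a)<0\ \ (a>0)\qquad\text{for } a\le z,\ xz^2\le\tfrac1{16},
\end{equation}
where $s(a)=a\sigma_x(a^2)$. The derivative $s'(a)=M|_{z=a}$ has a zero $a_c$ in this range. Put $s_c=s(a_c)$. Since $1/\sigma_x\succeq0$, the smooth inverse function schema \cite[Section VI.7]{FS} shows that $a(s)$ extends holomorphically to a disc of radius larger than $s_c$, slit outwards from $\pm s_c$.

Let $0\le s<s_c$. By Pringsheim's theorem, the series $\mu_j$, $G_{kl}$ and the coefficients of $w(\zeta)$ converge at $s$. By Lemma \ref{Mpos}, the zero of $M$ of smallest modulus is a positive number $z_*$ with $xz_*^2\le\frac1{16}$. We have $z_*>a$ by continuity, since $s'(a)\ne0$. By \eqref{mono} the zero is simple. Put
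\begin{gather*}
w_*=\sqrt{z_*^2-a^2},\qquad \eta_*=\eta(w_*)=\eta_0(\zeta_*),\\
\phi=-\log(2\eta_*),\qquad A=\frac1{w_*}\sqrt{\frac{\eta_*}{|\eta''(w_*)|}} .
\end{gather*}
Near $s_c$ we use the coordinate $\varsigma=(1-s/s_c)^{1/12}$. By \eqref{mono}, the quantities $w_*$, $\eta_*$, $\zeta_*$ and $A$ equal $\varsigma^3$, $\varsigma^{15}$, $\varsigma^5$ and $1$, respectively, times nonvanishing holomorphic functions of $(\varsigma,x)$.

\begin{lemma}\label{Debye}
Let $\theta_0=\arctan(\zeta/s)$. Near any point $\theta_0\in[0,\pi/2)$, $Q_X$ equals $\pi^{-1}\Gamma(X)(2\eta_0)^{-X}$ times a symbol in $\theta_0$ with leading term $1$. Near $\theta_0=\pi/2$, it is the sum of such an expression and its image under $s\mapsto-s$.
\end{lemma}
\begin{proof}
The case of odd $X$ follows by differentiation, so let $X$ be even. With $z^2=\zeta^2+s^2$ and $\theta=\theta_0+i\tau$, we have
\[
Q_X=\frac{\zeta\,X!}{\pi^2}\sum_\pm\iint_{\mathbb R^2}\frac{dv\,d\tau}{(2z\cosh v\sin\theta\mp2s\theta)^{X+1}} .
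\]
To check this, expand in $s/z$ and compare with $\mathbf{(II)}$. One uses $\int\cosh^{-2j-1}v\,dv=\pi(2j-1)!!/(2j)!!$ and
\[
\frac{(2j)!}{4^j}\Res_{\theta=0}\frac{\cosh2s\theta}{\sin^{2j+1}\theta}=\prod_{i<j}\Big(s^2+\big(i+\tfrac12\big)^2\Big).
\]
Each $\tau$-integral is $\pi$ times a residue at $0$, because its integrand is odd in $\theta$.

For real $\theta_0>0$ we have
\[
\operatorname{Re}(z\cosh v\sin\theta-s\theta)=\eta_0+\zeta(\cosh v\cosh\tau-1),
\]
and $v=\tau=0$ is a nondegenerate saddle. Keep the line of integration fixed and apply Fact 1. The term with the other sign is exponentially smaller if $\theta_0<\pi/2$. Near $\pi/2$ it is the image of the first term under $s\mapsto-s$.

Near $\theta_0=0$, rescale $v$ and $\tau$ by $\theta_0$. On the square $|v|,|\tau|\le1$ the normalized integrand is holomorphic in $\theta_0$, and Fact 1 applies again. The rest of the normalized integral is exponentially small for real $\theta_0$. It is $O(C^X)$ for complex $\theta_0$, because $Q_X$ is a polynomial with coefficients $O(C^XX!)$. By Fact 2 it is exponentially small near $0$.
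\end{proof}

\begin{proposition}\label{function}
Put $\widehat U=(2\pi)^{3/2}\sqrt X\,U/\Gamma(X)$. Near each real point $(s,x)$ with $0<s<s_c$, $\widehat U$ equals $e^{X\phi}$ times a symbol with leading term $A$. The same holds near $s=s_c$ in the coordinates $(\varsigma,x)$. Near $s=0$, $\widehat U$ is the sum of such an expression and its image under $s\mapsto-s$.
\end{proposition}
\begin{proof}
We first continue $w(\zeta)$ at a real parameter point with $s<s_c$. This series has nonnegative coefficients, positive at $\zeta$ and $\zeta^3$, and it is analytic along $[0,\zeta_*)$. So it converges on $|\zeta|\le\zeta_*$, and there $|w|<w_*$ except at $\pm\zeta_*$. In particular $M\ne0$ there. The series $G_1=2(1-w'(0)\zeta/w)$ also has nonnegative coefficients and converges on this disc. Hence $w\ne0$ for $\zeta\ne0$.

If $s>0$, then $e^{2i\eta/s}$ is meromorphic, and it is locally injective away from $w=0$ and the zeros of $M$. So the equation $e^{2i\eta(w)/s}=e^{2i\eta_0(\zeta)/s}$ continues $w$ across every point of the closed disc other than $0$ and $\pm\zeta_*$, holomorphically in the parameters. At $\zeta=0$ we take cube roots in $\eta=\eta_0$. If $s=0$, we use the flow $\partial_\tau w=\mathsf v(w)$ on a small disc, and the equation $w'=\eta_0'(\zeta)/\eta'(w)$ outside it.

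At $s=s_c$ we use the variables $\tilde w=w/w_*$ and $\tilde\zeta=\zeta/\zeta_*$. The equation $\eta/\eta_*=\eta_0/\eta_*$ is holomorphic in $\varsigma$, and at $\varsigma=0$ it reads $\frac52\tilde w^3-\frac32\tilde w^5=\tilde\zeta^3$. The same argument applies to it.

Thus, for complex parameters near the base point, we can move the contour in
\[
U_j=\frac14\oint\Xi_jQ_{X-j}\,\frac{h\,d\zeta}{2\pi i\,\zeta},\qquad \frac{h\,d\zeta}\zeta=\frac{dw}w,
\]
to $|\tilde\zeta|\ge1+\delta$, except for the images of two short vertical segments through $\tilde w=\pm1$. By \eqref{Faber}, each $G_k$ is a polynomial in $\zeta$ and $1/w$. So $\eta_*^j\Xi_j$ is holomorphic along this contour, also at $\varsigma=0$. On the outer part,
\[
|Q_X(\zeta,s)|\le(1+\delta)^{-X}Q_X(|\zeta_*|,|s|),
\]
which is negligible by Lemma \ref{Debye}. On the two segments we insert Lemma \ref{Debye}, with $\eta_0(\zeta)=\eta(w)$, and apply Fact 1. The leading contribution is
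\[
2\cdot\frac14\cdot\frac{\Gamma(X)}\pi\cdot\frac{(2\eta_*)^{-X}}{2\pi w_*}\sqrt{\frac{2\pi\eta_*}{X|\eta''(w_*)|}},
\]
as claimed.
\end{proof}

\subsection{Proof of Theorem \ref{closed}}\label{extract}
\textbf{Step 1: the coefficient of $s^m$.} We apply Fact 3 to the even function $\widehat U$, with $\lambda=X$, $y=s/s_c$ and $\gamma=5/4$. The local forms required in (a) and (c) are given by Proposition \ref{function}. The function $U$ depends on finitely many coefficients of $w(\zeta)$. So it continues wherever $a(s)$ does, and Cauchy's estimate on a small circle in $\zeta$ gives $\widehat U=O(C^X)$ away from $\pm s_c$.

By Lemma \ref{Grunsky} (1), $(s/a)^XU_0\succeq0$. Letting $X\to\infty$, we see that $\phi-\log(a/s)$ is convex in $\log s$. The series $a/s\succeq0$ has positive coefficients at $s^0$ and $s^2$. Hence $(s\phi')'>0$ for $s>0$, and also at $s=0$, where $\phi'=\pi/2\eta_*$. The same factorization and $|U|\preceq CU_0$ give (b) for real $x$. By Fact 2, (b) then holds for nearby complex $x$.

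Return to the original variables and put $Y=X+m$. We obtain
\begin{equation}\label{step1}
\partial_s^mU(0,t)=c_{X,m}\,x^{-3Y/2}e^{Y\phi_1(x)}B(x),
\end{equation}
where $c_{X,m}$ does not depend on $x$. The functions $\phi_1$ and $B$ are holomorphic and bounded on a fixed neighbourhood of $[0,1]$. The amplitude $B$ has a uniform expansion in $1/X$ with nonvanishing leading term. Its coefficients, and $\phi_1$, depend continuously on $X/Y\in[0,1]$.

\smallskip
\textbf{Step 2: the coefficient of $t^n$.} We apply Fact 3 to \eqref{step1}, with $\lambda=Y$, $y=t$ and $\gamma=3/2$. By \eqref{adm} and homogeneity,
\[
(1-t)^Y\partial_s^mU_0(0,t)\succeq0 .
\]
As in Step 1, this gives the convexity in (a) and the bound (b). The function $x^{3Y/2}\partial_s^mU$ is a polynomial in $x$ of degree at most $Y/2$. So \eqref{step1} and the Bernstein-Walsh inequality give the bound in (c).

Steps 1 and 2 show that the equations
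\begin{equation}\label{saddle}
Xt\,\partial_t\phi=n,\qquad Xs\,\partial_s\phi=m
\end{equation}
have exactly one solution with $0\le t<1$ and $0\le s<s_c(t)$. They also show that, at this solution,
\begin{equation}\label{raw}
V_{g,n,m}=\frac{2\,\Gamma(X)\,A\,e^{X\phi}}{(2\pi)^{3/2}\sqrt{X\Delta}}\Big(\frac{X\partial_t\phi}e\Big)^n\Big(\frac{X\partial_s\phi}e\Big)^m\big(1+\cdots\big).
\end{equation}
The last factor is an expansion of the kind stated in the theorem. The two factors $1+y\phi''/\phi'$ of Fact 3 have combined into $\Delta=\det(\delta_{ij}+y_i\phi_{ij}/\phi_i)$, where $y=(t,s)$.

\smallskip
\textbf{Step 3: the closed form.} Let $f=S(w,\theta)-tw-s\theta$. In the coordinates $(z,a)$ we have $\partial_af=(s-a\sigma(a^2))/w$. On the curve where this vanishes, $f=\eta(w)$. So $\eta_*$ is a critical value of $f$. At the critical point $(w,\theta)$, with $w=w_*$,
\[
(t,s)=\nabla S,\qquad \nabla\phi=(w,\theta)/\eta_*,\qquad s'(a)=\rho .
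\]
Hence \eqref{saddle} is equivalent to $\nabla\Phi=0$, and it gives $\eta_*/X=S/\chi$.

Conversely, at a critical point of $\Phi$ in the stated region, put $(t,s)=\nabla S$. Then $t,s\ge0$, $a\sigma(a^2)=s$ and $M=0$. By \eqref{mono} we get $s'(a)>0$. So $t<1$, $s<s_c$ and $z=z_*$. This proves uniqueness.

The Hessian of $f$ in $(z,a)$ is diagonal, with entries $\eta''z^2/w^2$ and $-\rho/w$. The Jacobian of $(z,a)\mapsto(w,\theta)$ is $-1/z$. Hence $\det S''=z^4\rho\,|\eta''|/w^3$. Next,
\[
\phi''=\frac{(S'')^{-1}}{\eta_*}+\nabla\phi\,\nabla\phi^T,\qquad
\Phi''=-\frac\chi S\Big(S''-\frac{\nabla S\,\nabla S^T}S+\operatorname{diag}\Big(\frac tw,\frac s\theta\Big)\Big).
\]
With $S=\eta_*+tw+s\theta$, these give
\[
\Delta=\frac{S^3\det\Phi''}{\eta_*\chi^2\det S''}.
\]
Finally, by Stirling's series,
\[
\Gamma(X)e^{X\phi}\Big(\frac{Xw}{e\eta_*}\Big)^n\Big(\frac{X\theta}{e\eta_*}\Big)^m=\sqrt{\frac\chi X}\;\Gamma(\chi)e^\Phi\,(1+\cdots).
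\]
Substitution in \eqref{raw} proves (1).

\smallskip
\textbf{Step 4: boundaries.} Subtract $\sum_{i\le k}\epsilon_i(I_0(L_i\sqrt y)-1)$ from $\sigma$. A boundary of length $L_i$ is then inserted by $\partial_t+\partial_{\epsilon_i}$. The function $\sigma_x$ is still entire, and $\xi/x$ is still admissible. Proposition \ref{function} and Step 1 were proved by perturbation from real base points, so they hold with the $\epsilon_i$ as further parameters near $0$.

Apply $\prod_i(\partial_t+\partial_{\epsilon_i})$ to \eqref{step1} at $\epsilon=0$. This multiplies $B$ by $(Y/x)^k$ times a bounded holomorphic function. Up to a factor $1+O(1/X)$, the multiplier is
\[
\prod_{i=1}^kX(\partial_t+\partial_{\epsilon_i})\phi=\prod_{i=1}^k\frac X{\eta_*}\int_0^{w_*}I_0\big(L_i\sqrt{z_*^2-v^2}\big)dv .
\]
Now repeat Step 2 with this amplitude, and divide by the same result for $L_i=0$. This proves (2). \qed

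\smallskip
\noindent\textbf{Proof of Corollary \ref{gauss}.} At $(w,\theta)=(1/4,\pi/2)$ we have $S=1/2\pi$, $\nabla S=0$, $S''=-\operatorname{diag}(2\pi,1/4)$ and $\rho=1$. For $n+m=o(g)$, the square root in Theorem \ref{closed} (1) is therefore asymptotic to $\pi^{-5/2}g^{-1/2}$. By Taylor's formula, the critical value is
\[
\Phi=\log\frac{\pi^{\chi+m}}{2^n}-\frac{2n^2}{\pi^2\chi}-\frac{4m^2}{\pi^3\chi}+O\Big(\frac{(n+m)^3}{\chi^2}\Big).
\]
The corollary follows. \qed

\appendix
\section{Some useful facts}

\noindent\textbf{Fact 1.} \cite[Chapter 2]{Sj} Let $\phi$ be holomorphic in $y$ and in some parameters. Suppose that, at a base value of the parameters, $y_0$ is a critical point interior to a compact arc or totally real disc, on which $\operatorname{Re}\phi\le\operatorname{Re}\phi(y_0)-c|y-y_0|^2$. Then $\int e^{\lambda\phi}\alpha\,dy$ has the complete saddle point expansion at the nearby critical point. The expansion is uniform for complex parameters near the base value and for bounded holomorphic $\alpha$.

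\smallskip
\noindent\textbf{Fact 2.} Let $f_\lambda$ be holomorphic and $O(C^\lambda)$ near a real point. Suppose that $f_\lambda=O(e^{-c\lambda})$ on a real segment ending at this point. Then $f_\lambda=O(e^{-c'\lambda})$ on a complex neighbourhood of it. This is the two-constants theorem. Several variables are treated one at a time.

\smallskip
\noindent\textbf{Fact 3.} Let $f_\lambda$ be holomorphic on $\{|y|<1+\delta\}\setminus[1,\infty)$, and assume the following.
\begin{itemize}
\item[(a)] Near $[0,1)$, $f_\lambda=e^{\lambda\phi}\alpha_\lambda$ with $\alpha_\lambda$ locally bounded, and $(y\phi')'>0$ on $[0,1)$.
\item[(b)] On the circle $|y|=y_0\in(0,1)$, away from $y_0$, we have $f_\lambda=O(e^{\lambda(\phi(y_0)-c)})$, locally uniformly in $y_0$.
\item[(c)] For some $\gamma>0$ and $k\ge0$, the functions $\phi+\gamma\log(1-y)$ and $(1-y)^k\alpha_\lambda$ are bounded and holomorphic in $(1-y)^{1/12}$ near $0$. Away from $y=1$, $f_\lambda=O(C^\lambda)$.
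\end{itemize}
For an integer $\nu\ge0$, let $y\in[0,1)$ solve $\lambda y\phi'(y)=\nu$. Then, uniformly in $\nu$,
\[
f_\lambda^{(\nu)}(0)=\Big(\frac{\lambda\phi'}e\Big)^\nu\frac{e^{\lambda\phi}}{\sqrt{1+y\phi''/\phi'}}\Big(\sum_{i<r}\frac{(\mathcal D_i\alpha_\lambda)(y)}{\lambda^i}+O\big(\lambda^{-r}(1-y)^{-k}\big)\Big).
\]
Here the $\mathcal D_i$ are differential operators, $\mathcal D_0=1$, and $(1-y)^k\mathcal D_i\alpha_\lambda$ is bounded. The statement is uniform in compact families. It persists under small holomorphic changes of parameters that preserve the local forms and the bounds in (b) and (c). If $f_\lambda$ is even, satisfies the symmetric hypotheses, and near $0$ is the sum of $e^{\lambda\phi}\alpha_\lambda$ and its reflection, then the right side is doubled for even $\nu$.

\begin{proof}
We reduce three ranges of $\nu/\lambda$ to Fact 1.

\textbf{(Case 1)} $\nu/\lambda$ is small. Put $\omega_0=\phi'(0)>0$. Choose $\Lambda$ and $\delta_1$ so that $|\phi(y)-\phi(0)-\omega_0y|\le\Lambda|y|^2/2$ for $|y|\le\delta_1$. Then
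\[
f_\lambda^{(\nu)}(0)\approx\frac{\Lambda\lambda^{\nu+1}}\pi\int_{|y|\le\delta_1}(\omega_0+\Lambda\bar y)^\nu e^{-\lambda(\omega_0y+\Lambda|y|^2)}f_\lambda(y)\,d^2y .
\]
To see this, expand the binomial and use polar coordinates. The only error comes from truncating the resulting Gamma integrals. By Cauchy's estimate it is $O\big((\lambda\omega_0+4\nu/\delta_1)^\nu e^{\lambda(\phi(0)-\Lambda\delta_1^2/4)}\big)$, which is negligible. Regard $\omega=\omega_0+\Lambda\bar y$ as an independent variable. The phase is $\frac\nu\lambda\log\omega+\phi(y)-\omega y$, and Fact 1 applies with the parameter $\nu/\lambda$ near $0$. The saddle has $\omega=\phi'(y)$ and $y\omega=\nu/\lambda$, and the Hessian determinant is $-(1+y\phi''/\phi')$.

\textbf{(Case 2)} $\nu/\lambda$ lies in a compact subset of $(0,\infty)$. Use Cauchy's formula on the circle through the saddle, hypothesis (b), Fact 1, and Stirling's series for $\nu!$.

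\textbf{(Case 3)} $\mu=\lambda/\nu$ is small. Put $y=e^{-\mu v}$ in Cauchy's formula. Up to a constant, the phase is $v-\gamma\log v$ plus a holomorphic function of $(\mu v)^{1/12}$ that vanishes at $0$. Integrate over the arc $|v|=\gamma$, $|\arg v|\le3\pi/4$. Continue along the rays $\arg v=\pm3\pi/4$ to a circle $|y|=e^{\delta_1}$, and close the contour along this circle. The circle contributes $O(C^\lambda e^{-\delta_1\nu})$, which is negligible. On the rays the real part of the phase decreases linearly. On the arc, Fact 1 applies at $v=\gamma$ with the parameter $\mu^{1/12}$.
\end{proof}

\noindent\textbf{Fact 4.} \cite{Be} For fixed $C$ and $r\ge1$, the sum of $C^iX_1!\cdots X_i!$ over all compositions $X=X_1+\dots+X_i$ with every part at most $X-r$ is $O((X-r)!)$.

\begin{thebibliography}{99}
\bibitem{Ag} A. Aggarwal, \emph{Large genus asymptotics for intersection numbers and principal strata volumes of quadratic differentials}, Invent. Math. 226 (2021).
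\bibitem{Al1} A. Alexandrov, \emph{Cut-and-join description of generalized Brezin-Gross-Witten model}, arXiv:1608.01627.
\bibitem{Al2} A. Alexandrov, \emph{KP integrability of triple Hodge integrals. I}, arXiv:2009.01615.
\bibitem{AN} A. Alexandrov and P. Norbury, \emph{Super volumes and KdV tau functions}, arXiv:2412.17272.
\bibitem{Be} E. A. Bender, \emph{An asymptotic expansion for the coefficients of some formal power series}, J. London Math. Soc. (2) 9 (1975).
\bibitem{BR} M. Bertola and G. Ruzza, \emph{Brezin-Gross-Witten tau function and isomonodromic deformations}, arXiv:1812.02116.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}.
\bibitem{EFLW} A. Elvey Price, W. Fang, B. Louf and M. Wallner, \emph{Bivariate asymptotics via random walks: application to large genus maps}, preprint, 2025.
\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.
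\bibitem{GPRS} L. Griguolo, J. Papalini, L. Russo and D. Seminara, \emph{Asymptotics of Weil-Petersson volumes and two-dimensional quantum gravities}, arXiv:2402.07276.
\bibitem{GNYZ} J. Guo, P. Norbury, D. Yang and D. Zagier, \emph{Combinatorics and large genus asymptotics of the Br\'ezin-Gross-Witten numbers}, arXiv:2412.20388.
\bibitem{Hu} X. Huang, \emph{Large genus asymptotics of super Weil-Petersson volumes}, arXiv:2501.07848.
\bibitem{HLX} X. Huang, K. Liu and H. Xu, \emph{The super Weil-Petersson asymptotic expansion and the coefficients}, arXiv:2611.06621.
\bibitem{Jo} C. V. Johnson, \emph{Ramond from random: Weil-Petersson volumes for super-Riemann surfaces with NS boundaries and R punctures}, arXiv:2606.09990.
\bibitem{Ko} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992).
\bibitem{LX} K. Liu and H. Xu, \emph{Uniform asymptotics and the Weil-Petersson constant}, arXiv:2610.33752.
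\bibitem{MZ} M. Mirzakhani and P. Zograf, \emph{Towards large genus asymptotics of intersection numbers on moduli spaces of curves}, Geom. Funct. Anal. 25 (2015).
\bibitem{No1} P. Norbury, \emph{Enumerative geometry via the moduli space of super Riemann surfaces}, arXiv:2005.04378.
\bibitem{No2} P. Norbury, \emph{Super Weil-Petersson measures on the moduli space of curves}, arXiv:2312.14558.
\bibitem{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982).
\bibitem{SW} D. Stanford and E. Witten, \emph{JT gravity and the ensembles of random matrix theory}, Adv. Theor. Math. Phys. 24 (2020).
\bibitem{Wa} Q. Wang, Z. Li, B. Qiu, S. Wang, Y. Zhong, K. Chen and R. Xia, \emph{Uniform large-genus asymptotics of Weil-Petersson volumes and phase transitions of random hyperbolic surfaces}, arXiv:2610.35492.
\bibitem{YZ} D. Yang and Q. Zhang, \emph{On the Hodge-BGW correspondence}, arXiv:2112.12736.
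\end{thebibliography}
\end{document}
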